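\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cone angles of Toda solutions]{Cone Angles of Toda Solutions: Existence in Genus at Least Two and Obstructions in Genus One}
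\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which cone angles occur for Toda solutions on compact Riemann surfaces of a given genus $g\geq2$, for every complex simple Lie algebra. Prescribed angles are realized on some marked surface if and only if the Gauss--Bonnet formula assigns positive energy to each component. Small angles and critical energies are both allowed. In rank one this is a theorem of Mondello and Panov, which also holds in genus one. We prove that the genus-one statement fails for every simple Lie algebra of higher rank.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Fix a complex simple Lie algebra $\mathfrak g$ of rank $n$, with Cartan matrix $\mathsf C=(c_{ij})$. A solution of the $\mathfrak g$-Toda system on a Riemann surface is an $n$-tuple of K\"ahler forms $\varphi_i=e^{u_i}\dd x\wedge\dd y$ whose densities satisfy
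\begin{equation}\label{eq:toda}
  \partial_z\partial_{\bar z}u_i=-\sum_{j=1}^n c_{ij}e^{u_j},
  \qquad 1\leq i\leq n,
\end{equation}
in every holomorphic coordinate $z=x+\ii y$. For $n=1$ these are the spherical metrics, normalized to have curvature $4$. The form $\varphi_i$ has \emph{cone exponent} $\delta>0$, or cone angle $2\pi\delta$, at a puncture $z=0$ if $|z|^{2-2\delta}e^{u_i}$ has a positive finite limit there.

Li--Mu--Nie--Shi--Wei--Xu \cite[Theorem~1.2]{LMNSWX} show that all components have cone exponents at a puncture as soon as one of them has finite energy $\int\varphi_i$ near it. A finite-energy solution on a compact surface with $N$ punctures therefore determines an $N\times n$ matrix of positive numbers. We ask which matrices arise.

\subsection{Existence in genus at least two}

\begin{definition}\label{def:data}
A \emph{cone datum of genus $g$} is a matrix $\delta=(\delta_{k,i})\in(\R_{>0})^{N\times n}$, with $N\geq1$. Its \emph{masses} $m_1,\ldots,m_n$ are determined by
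\begin{equation}\label{eq:masses}
  \sum_{j=1}^n c_{ij}m_j=2-2g+\sum_{k=1}^N(\delta_{k,i}-1),
  \qquad 1\leq i\leq n.
\end{equation}
The datum is \emph{admissible} if every $m_i$ is positive. It is \emph{realizable} if there are a compact Riemann surface $X$ of genus $g$, distinct points $p_1,\ldots,p_N\in X$, and a Toda solution on $X\setminus\{p_1,\ldots,p_N\}$ such that $\varphi_i$ has cone exponent $\delta_{k,i}$ at $p_k$ for all $i$ and $k$.
\end{definition}

The Gauss--Bonnet formula gives $\int_X\varphi_i=\pi m_i$, so realizable data are admissible. In type $A_n$ with integer exponents, \eqref{eq:masses} is the system of Pl\"ucker formulas for the projective curve with unitary monodromy attached to the solution.

In rank one, Mondello--Panov \cite[Theorem~A]{MP} prove that every admissible datum of positive genus is realizable. Shi--Wei--Xu carry this over to the data for which $\delta_{k,i}$ is independent of $i$, first in type $A_n$ \cite{SWX1} and then in all types \cite[Theorem~D]{SWX2}. Their solutions are generated by one spherical metric, and they point out that general matrices $\delta$ are not covered. Mu--Shi--Xu \cite[Section~6]{MSX} pose the realization problem for the subclass of toric solutions.

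Other existence theorems fix the marked surface. For type $A_2$, we mention the variational results of Battaglia--Jevnikar--Malchiodi--Ruiz \cite{BJMR} and Battaglia--Malchiodi \cite{BM}, and the recent degree formula of Lee--Li--Wei--Yang--Zhang \cite{LLWYZ}. Lin--Yang--Zhong \cite{LYZ} obtain a priori estimates in types $A_n$, $B_n$, $C_n$, $G_2$, and a sufficient condition for solvability. These results exclude a set of critical masses, which contains the positive integers. They do not reach all noncritical data either, since the degree can vanish.

Our first main result solves the realization problem in every genus $g\geq2$.

\begin{theorem}\label{thm:existence}
Let $\mathfrak g$ be any complex simple Lie algebra, and let $\delta$ be a cone datum of genus $g\geq2$.
\begin{enumerate}
\item The datum $\delta$ is realizable if and only if it is admissible.
\item If $\delta$ is admissible and no $m_i$ is an integer, then every marked surface in some nonempty open subset of the moduli space $\mathcal M_{g,N}$ carries at least $\prod_i\lceil m_i\rceil$ solutions with cone exponents $\delta$.
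\end{enumerate}
\end{theorem}

\subsection{Obstructions in genus one}

The rank-one theorem suggests that positive genus should be enough. Our second main result shows that this is false in every other type, already for one cone point. When $g=N=1$, we write $\delta=(\delta_1,\ldots,\delta_n)$, and \eqref{eq:masses} becomes
\begin{equation}\label{eq:torus-masses}
  \delta_i=1+\sum_jc_{ij}m_j.
\end{equation}

\begin{theorem}\label{thm:torus}
Let $g=N=1$.
\begin{enumerate}
\item If $\mathfrak g$ is not of type $A_1$ or $A_2$, then there is a nonempty open set of admissible data none of which is realizable.
\item If $\mathfrak g$ is of type $A_2$ and $\varepsilon>0$ is sufficiently small, then the admissible datum $\delta=(\frac92-\varepsilon,2\varepsilon)$ is not realizable.
\end{enumerate}
\end{theorem}

A small cone angle is known to obstruct existence on a fixed marked surface; see \cite[Theorem~D]{MP}. The obstructions above hold on all tori at once, however degenerate. Together, the two theorems decide exactly when the Gauss--Bonnet inequalities are sufficient.

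\begin{corollary}\label{cor:dichotomy}
All admissible cone data of genus $g$ for the $\mathfrak g$-Toda system are realizable if and only if either $g\geq2$, or $g=1$ and $\mathfrak g$ has rank one.
\end{corollary}

We do not determine the full set of realizable data in genus zero or one.

\subsection{Method and organization}

The rank-one proof in \cite{MP} cuts and pastes spherical surfaces. In higher rank, solutions have local invariants and such surgery is no longer available. We use instead that a Dynkin diagram is bipartite: its vertices split into sets $I_1$ and $I_2$, with no edge inside either set. We attach two tori to a surface of genus $g-2$ that contains all the cone points, and we place almost all the energy of the components in $I_a$ on the $a$th torus. The system then decouples to leading order. The signs of the Cartan matrix make each component small away from its own torus.

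This requires one torus on which the scalar equation has nondegenerate solutions for all the masses $m_i$. For an integer mass every solution is degenerate, because it belongs to a one-parameter family. In Section~\ref{sec:rhombic}, we use the Lam\'e equation to show that long rhombic tori carry solutions for all the given masses, and that a reflection removes the degeneracy. In Section~\ref{sec:gluing}, we carry out the gluing and prove Theorem~\ref{thm:existence}.

In Section~\ref{sec:inequality}, we prove an inequality $m_i\leq C\delta_i$ that is uniform over all tori, which gives Theorem~\ref{thm:torus}(1). In Section~\ref{sec:A2}, we derive Theorem~\ref{thm:torus}(2) from an identity for the monodromy of a third-order equation, and we deduce Corollary~\ref{cor:dichotomy}.

\section{Spherical metrics on long rhombic tori}\label{sec:rhombic}

For $L>0$, put $\omega_\pm=L\pm\pi\ii$ and $E_L=\C/(\Z\omega_++\Z\omega_-)$. The reflection $\sigma(z)=-\bar z$ acts on $E_L$. Given $m>0$, consider the equation
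\begin{equation}\label{eq:scalar}
  \partial_z\partial_{\bar z}U=-2e^U\quad\text{on }E_L\setminus\{0\},
  \qquad\text{with cone exponent $2m+1$ at }0.
\end{equation}
Any solution has $\int e^U\dd x\dd y=\pi m$, and $U-2m\log|z|^2$ is of class $C^2$ near $0$ by elliptic regularity. A \emph{Jacobi field} of $U$ is a continuous real function $\psi$ satisfying
\[
  \partial_z\partial_{\bar z}\psi+2e^U\psi=0
\]
in the sense of distributions on $E_L$. Jacobi fields are also of class $C^2$.

\begin{proposition}\label{prop:scalar}
Fix $m>0$. For every sufficiently large $L$, equation \eqref{eq:scalar} has a $\sigma$-invariant solution with no nonzero $\sigma$-invariant Jacobi field. If $m\notin\Z$, it has at least $\lceil m\rceil$ solutions that are $\sigma$-invariant and have no nonzero Jacobi field at all.
\end{proposition}

We use the classical correspondence between \eqref{eq:scalar} and Lam\'e equations with unitary monodromy; see \cite{CLW}. Write the Lam\'e equation as
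\begin{equation}\label{eq:lame}
  y''=Vy,\qquad V=m(m+1)P+\frac{\theta^2}{4},\qquad
  P(z)=\sum_{k\in\Z}\frac1{4\sinh^2\bigl((z+k\omega_+)/2\bigr)}.
\end{equation}
The function $P$ differs from the Weierstrass function of $E_L$ by a constant. It is even, and $P(\bar z)=\overline{P(z)}$. The exponents of \eqref{eq:lame} at $0$ are $-m$ and $m+1$. If $\theta$ is real, then $y^\sigma(z):=\overline{y(-\bar z)}$ is a solution whenever $y$ is.

Let $z_0=-L/2+\pi\ii$. Let $\gamma_\pm$ be the path that runs horizontally from $z_0$ to $z_0+L$ and then vertically to $z_0+\omega_\pm$. These paths are homotopic, off the lattice, to two sides of a period parallelogram. They therefore generate $\pi_1(E_L\setminus\{0\})$, and their commutator is a loop around the puncture. Let $A_\pm\in\mathrm{SL}_2(\C)$ be the transport of $(y,y')^{\mathsf T}$ along $\gamma_\pm$, and set
\[
  \xi_\pm(\theta)=\tr A_\pm,\qquad s(\theta)=\tr(A_+A_-^{-1}).
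\]
These are entire functions of $\theta$. For real $\theta$, reflection in the line $\operatorname{Im}z=\pi$ gives $A_-=\overline{A_+}$, so $\xi_-=\overline{\xi_+}$ and $s$ is real. Fricke's formula for the trace of a commutator \cite{Goldman} reads
\begin{equation}\label{eq:fricke}
  \xi_+^2+\xi_-^2+s^2-\xi_+\xi_-s=4\cos^2\pi m.
\end{equation}

\begin{lemma}\label{lem:traces}
As $L\to\infty$, locally uniformly in $\re\theta>0$,
\[
  s(\theta)\to2\cos\pi\theta,\qquad
  e^{-\theta L/2}\xi_\pm(\theta)\to e^{\pm\pi\ii\theta/2}\,T(\theta),
  \qquad
  T(\theta):=\frac{\Gamma(\theta)\Gamma(\theta+1)}{\Gamma(\theta-m)\Gamma(\theta+m+1)}.
\]
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\\theta^2/4&0\end{smallmatrix}\right)$, and let $\Pi$ be its spectral projection for the eigenvalue $\theta/2$. On the vertical segments $P=O(e^{-L/2})$, so the transports along them tend to $\exp(\pm\pi\ii J)$. The horizontal transport $S$ cancels in $A_+A_-^{-1}$, which gives the limit of $s$.

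On the horizontal segment $z=x+\pi\ii$, the function $P$ differs from $-1/(4\cosh^2(x/2))$ by a term tending to zero in $L^1$. With this limiting potential, the equation has the hypergeometric solution
\[
  e^{\theta x/2}\,{}_2F_1\Bigl(-m,m+1;1+\theta;\frac{e^x}{1+e^x}\Bigr).
\]
It is asymptotic to $e^{\theta x/2}$ at $-\infty$. By Gauss's summation formula, it equals $(T(\theta)+o(1))e^{\theta x/2}$ at $+\infty$.

The matrices $e^{x(J-\theta/2)}$ are bounded for $x\geq0$ and tend to $\Pi$. By Gronwall's inequality, replacing $P$ by the limiting potential truncated to $[-R,R]$ changes $e^{-\theta L/2}S$ by $O(e^{-R})+o(1)$. Letting $L\to\infty$ and then $R\to\infty$ gives $e^{-\theta L/2}S\to T(\theta)\Pi$. The limit of $\xi_\pm$ follows.
\end{proof}

If $m\notin\Z$, let $\theta_0$ be any of the $\lceil m\rceil$ positive numbers $m-k$ with $k\in\Z_{\geq0}$. If $m\in\Z$, let $\theta_0=1$. In both cases $\theta_0$ is a simple zero of $\sin(\pi\theta/2)T(\theta)$. This function is the limit of $e^{-\theta L/2}(\xi_+-\xi_-)/(2\ii)$, which is real on the real axis. By Hurwitz's theorem, for large $L$ there is a real number $\theta_L$, tending to $\theta_0$, at which
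\begin{equation}\label{eq:transverse}
  \xi_+=\xi_-=:\xi\in\R,\qquad
  \xi_+'-\xi_-'\in\ii\,\R\setminus\{0\},\qquad s<2.
\end{equation}
If $m\notin\Z$, then $\sin\pi\theta_0\neq0$, and hence also $s'(\theta_L)\in\R\setminus\{0\}$.

\begin{lemma}\label{lem:unitary}
For $\theta=\theta_L$, equation \eqref{eq:lame} has solutions $y_1,y_2$, with Wronskian of modulus one, such that $\Psi=|y_1|^2+|y_2|^2$ is a $\sigma$-invariant function on $E_L\setminus\{0\}$. If $m\notin\Z$, the monodromy is irreducible. If $m\in\Z$, then $y_1$ and $y_2=y_1^\sigma$ are meromorphic on $\C$, and translation by $\omega_+$ multiplies them by distinct numbers of modulus one.
\end{lemma}

\begin{proof}
By \eqref{eq:fricke}, $\xi^2(2-s)=4\cos^2\pi m-s^2\leq4-s^2$. Thus $\xi^2\leq2+s<4$.

Suppose that $m\notin\Z$. The commutator has trace $2\cos2\pi m\neq2$, so the monodromy is irreducible. The inner product of two unit quaternions with real part $\xi/2$ takes every value in $[\xi^2/2-1,1]$, and this interval contains $s/2$. Hence some pair in $\mathrm{SU}(2)$ has the same three traces as $(A_+,A_-)$. An irreducible pair is determined up to conjugacy by these traces \cite{Goldman}. The monodromy is therefore unitary in a suitable basis $y_1,y_2$. By Schur's lemma, $\Psi$ is unique once the Wronskian is normalized, so it is $\sigma$-invariant.

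Suppose that $m\in\Z$. Since $V$ is even and the exponents differ by an odd integer, the Frobenius series contain no logarithms. All solutions are meromorphic, and the lattice translations commute on them. Since $|\xi|<2$, there are exactly two common eigenlines, and all multipliers have modulus one. The involution $y\mapsto y^\sigma$ permutes these lines. We claim that it exchanges them.

For real $\theta$ near $\theta_L$, write $\xi_\pm=a\pm\ii b$. Then \eqref{eq:fricke} becomes
\[
  a^2(2-s)=(2+s)(2-s+b^2),
\]
so $s\geq-2$. The function $s$ is nonconstant by Lemma~\ref{lem:traces}. Hence $|s|<2$ for real $\theta\neq\theta_L$ near $\theta_L$. For such $\theta$, an eigenfunction $y$ has a nonreal multiplier $\lambda$ under translation by $2\pi\ii=\omega_+-\omega_-$, while $y^\sigma$ has multiplier $\bar\lambda$. Thus the two eigenlines are exchanged. They vary continuously near $\theta_L$, where $A_+$ has distinct eigenvalues, and the claim follows. Take $y_1$ in one line, put $y_2=y_1^\sigma$, and rescale.
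\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Set $U=-2\log\Psi$. The normalization of the Wronskian gives $\partial_z\partial_{\bar z}\log\Psi=\Psi^{-2}$, and $|z|^{2m}\Psi$ has a positive limit at $0$. Thus $U$ is a $\sigma$-invariant solution of \eqref{eq:scalar}. Since $\Psi_{zz}=V\Psi$, different choices of $\theta_0$ give different solutions.

Let $\psi$ be a Jacobi field, assumed $\sigma$-invariant if $m\in\Z$. Differentiating the equations for $U$ and $\psi$ shows that
\[
  Q:=\psi_{zz}-U_z\psi_z
\]
is holomorphic on $E_L\setminus\{0\}$. It has at most a simple pole at $0$, so it is constant. We show that $Q=0$.

For real $\epsilon$, the function $\Psi_\epsilon=\Psi e^{-\epsilon\psi/2}$ satisfies $\partial_z^2\Psi_\epsilon=(V-\epsilon Q/2+\epsilon^2\psi_z^2/4)\Psi_\epsilon$. The Hermitian matrix $H_\epsilon=(\partial_z^j\partial_{\bar z}^k\Psi_\epsilon)_{j,k=0,1}$ is doubly periodic, $\det H_0=1$, and
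\[
  \partial_zH_\epsilon=\begin{pmatrix}0&1\\V-\epsilon Q/2&0\end{pmatrix}H_\epsilon+O(\epsilon^2)
\]
locally uniformly off the lattice. The adjoint identity gives $\partial_{\bar z}H_\epsilon$. Let $A_\epsilon$ be the transport for $y''=(V-\epsilon Q/2)y$ around a fixed loop in $E_L\setminus\{0\}$ based at $z_0$. Integrating along the loop gives
\[
  A_\epsilon H_\epsilon(z_0)A_\epsilon^*=H_\epsilon(z_0)+O(\epsilon^2).
\]
Consequently $\overline{\tr A_\epsilon}=\tr A_\epsilon^{-1}+O(\epsilon^2)=\tr A_\epsilon+O(\epsilon^2)$. The perturbed equation is again of the form \eqref{eq:lame}, with $\dd\theta/\dd\epsilon=-Q/\theta_L$ at $\epsilon=0$. Hence $Q\xi_+'$, $Q\xi_-'$ and $Qs'$ are real at $\theta_L$.

By \eqref{eq:transverse}, $Q$ is purely imaginary. It is also real. For $m\notin\Z$ this follows from $s'\in\R\setminus\{0\}$, and for $m\in\Z$ from the $\sigma$-invariance of $U$ and $\psi$. Thus $Q=0$.

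Now $(\psi\Psi)_{zz}=V\psi\Psi$. Together with its complex conjugate, this gives $\psi\Psi=\sum b_{jk}y_j\bar y_k$ for a constant Hermitian matrix $(b_{jk})$, which is invariant under the monodromy. If $m\notin\Z$, the matrix is scalar by Schur's lemma. If $m\in\Z$, the distinct multipliers force $b_{12}=0$, and $\sigma$-invariance forces $b_{11}=b_{22}$. In both cases $\psi$ is constant, and a constant Jacobi field is zero.
\end{proof}

\begin{remark}
Existence on long rhombic tori is known for $m=1$ from the work of Lin--Wang \cite{LW}, and for $m=2$ see \cite[Section~3]{CKL}. Eremenko--Mondello--Panov \cite{EMP} describe all spherical tori with one cone point in terms of spherical triangles. What we need from Proposition~\ref{prop:scalar} is that a single torus serves any finite set of masses, with nondegeneracy under a single symmetry.
\end{remark}

\section{Gluing along a bipartition of the Dynkin diagram}\label{sec:gluing}

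In this section we prove Theorem~\ref{thm:existence}. Put $\cD v=\frac1\pi\,\partial_z\partial_{\bar z}v\;\dd x\dd y$, so that $\cD\log|z|^2$ is the unit point mass at $0$. For an area form $\mu=\frac1\pi e^u\dd x\dd y$, the curvature form $\cR(\mu):=-\cD u$ is independent of the coordinate. In terms of $\mu_i=\varphi_i/\pi$, the Toda system is
\begin{equation}\label{eq:toda-forms}
  \cR(\mu_i)=\sum_jc_{ij}\mu_j.
\end{equation}
Throughout this section, $\cR$ is computed away from the singular points.

Fix an admissible datum $\delta$ of genus $g\geq2$. Since the Dynkin diagram is a tree, there is a partition $\{1,\ldots,n\}=I_1\sqcup I_2$ such that $c_{ij}=0$ for distinct $i,j$ in the same part. Fix a large $L$ for which Proposition~\ref{prop:scalar} applies to every $m_i$. Let $U_i$ be a solution that it provides for $m=m_i$. We take two copies $E_1,E_2$ of the torus $E_L$. For $i\in I_a$, we regard $\nu_i=\frac1\pi e^{U_i}\dd x\dd y$ as a form on $E_a$. Its total mass is $m_i$.

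Let $Y$ be a compact Riemann surface of genus $g-2$ with an antiholomorphic involution $\sigma$ that has a circle of fixed points. A suitable real hyperelliptic curve will do. Choose distinct points $p_1,\ldots,p_N,q_1,q_2$ on this circle. Choose coordinates $\zeta_a$ centered at $q_a$, with $\zeta_a\circ\sigma=-\bar\zeta_a$, on disjoint discs $|\zeta_a|<2$ that avoid the $p_k$. Let $z_a$ be the flat coordinate on $E_a$.

For small $t>0$, remove the discs $|z_a|\leq t$ and $|\zeta_a|\leq t$. Identify the annuli $t<|z_a|<1$ and $t<|\zeta_a|<1$ by
\[
  z_a\zeta_a=t,\qquad a=1,2.
\]
The result is a surface $X_t$ of genus $g$ with two necks. The three reflections combine into an involution $\sigma$ of $X_t$ that fixes each $p_k$.

Fix $\sigma$-invariant conformal metrics on $E_a\setminus\{0\}$ and $Y\setminus\{q_1,q_2\}$ that equal $|\dd z_a/z_a|^2$ and $|\dd\zeta_a/\zeta_a|^2$ on the unit discs. They induce a background metric on $X_t$, with area form $\dd A$. The necks are cylinders of length $\ell:=|\log t|$. Fix $r\in(1,2]$ such that $r(1-\delta_{k,i})<1$ for all $i$ and $k$. We identify $2$-forms with their densities relative to $\dd A$, and write $\|\cdot\|$ for the $L^r$ norm. All constants below are independent of $t$.

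\begin{lemma}\label{lem:poisson}
Every $v\in W^{2,r}(X_t)$ satisfies $\max v-\min v\leq C\ell^2\|\cD v\|$.
\end{lemma}

\begin{proof}
We may assume that $v$ has mean zero. The surface is covered by a chain of $O(\ell)$ overlapping domains on which the local Poincar\'e, Sobolev and elliptic estimates hold with uniform constants. Comparing the means of $v$ on consecutive domains gives $\|v\|_{H^1}^2\leq C\ell^2\|\nabla v\|_{L^2}^2$. The conjugate exponent $r'$ is at least $2$, so the local Sobolev inequalities add up to $\|v\|_{L^{r'}}\leq C\|v\|_{H^1}$. Integration by parts now yields $\|v\|_{H^1}\leq C\ell^2\|\cD v\|$. The local elliptic estimate $\|v\|_\infty\leq C(\|v\|_{L^2}+\|\cD v\|)$ completes the proof.
\end{proof}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $\chi_a=\chi(|z_a|/\sqrt t)$ on the $a$th neck, and extend it to $X_t$ by $1$ on the side of $E_a$ and by $0$ on the other side. Put
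\[
  E_a^t=E_a\setminus\{|z_a|<2\sqrt t\}\subset X_t,\qquad
  \gamma=\min\{\tfrac12,m_1,\ldots,m_n\}>0.
\]

\begin{lemma}\label{lem:approximate}
There are smooth $\sigma$-invariant area forms $\omega_1,\ldots,\omega_n$ on $X_t\setminus\{p_1,\ldots,p_N\}$, with cone exponents $\delta$, that have the following properties.
\begin{enumerate}
\item If $i\in I_a$, then $\omega_i=\nu_i$ on $E_a^t$, and the restriction of $\omega_i$ to $X_t\setminus E_a^t$ has norm $O(t^\gamma)$. In particular, $\|\omega_i\|\leq C$.
\item The errors $\cE_i:=\cR(\omega_i)-\sum_jc_{ij}\omega_j$ satisfy $\|\cE_i\|=O(t^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $i$ and for $b=1,2$, define a form on $E_b\setminus\{0\}$ and a real number by
\[
  \lambda_{b,i}=\frac1\pi\exp\Bigl(\frac12\sum_{j\in I_b}c_{ij}U_j\Bigr)\dd x\dd y,
  \qquad
  \beta_{b,i}=1+\sum_{j\in I_b}c_{ij}m_j.
\]
Then $\cR(\lambda_{b,i})=\sum_{j\in I_b}c_{ij}\nu_j$, and $\lambda_{b,i}=\nu_i$ if $i\in I_b$. On the unit disc,
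\[
  \lambda_{b,i}=A_{b,i}|z_b|^{2\beta_{b,i}}e^{f_{b,i}(z_b)}\dd A,
\]
where $A_{b,i}>0$ and $f_{b,i}$ is a $C^2$ function vanishing at $0$. The off-diagonal entries of $\mathsf C$ are nonpositive, so
\begin{equation}\label{eq:exponent-gap}
  \beta_{a,i}=1+2m_i>1\geq\beta_{b,i}
  \qquad\text{if }i\in I_a\text{ and }b\neq a.
\end{equation}

By \eqref{eq:masses},
\[
  2-2(g-2)+\sum_k(\delta_{k,i}-1)+\sum_{b=1}^2(-\beta_{b,i}-1)=0.
\]
Solving a Poisson equation on $Y$ therefore gives an area form $\eta_i$ with $\cR(\eta_i)=0$, with cone exponent $\delta_{k,i}$ at $p_k$, and with
\[
  \eta_i=B_{b,i}|\zeta_b|^{-2\beta_{b,i}}e^{h_{b,i}(\zeta_b)}\dd A
\]
on the unit disc about $q_b$. Here $B_{b,i}>0$, and $h_{b,i}$ is harmonic and vanishes at $0$. The form $\eta_i$ is unique up to a positive factor, so it is $\sigma$-invariant.

Let $i\in I_a$. Determine positive numbers $\kappa_0,\kappa_1,\kappa_2$ by
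\[
  \kappa_a=1,\qquad \kappa_bA_{b,i}t^{2\beta_{b,i}}=\kappa_0B_{b,i}\quad(b=1,2).
\]
Set $\omega_i=\kappa_b\lambda_{b,i}$ on $E_b^t$ and $\omega_i=\kappa_0\eta_i$ on $Y$ minus the two discs $|\zeta_b|<\sqrt t$. On the $b$th neck, set
\[
  \omega_i=\kappa_bA_{b,i}|z_b|^{2\beta_{b,i}}
  \exp\bigl(\chi_bf_{b,i}+(1-\chi_b)h_{b,i}\bigr)\dd A.
\]
These definitions agree on the overlaps.

By \eqref{eq:exponent-gap}, $\kappa_0=O(t^2)$, and $\kappa_b=O(t^{4m_i})$ for $b\neq a$. On the part $|z_a|\leq2\sqrt t$ of the $a$th neck, the density of $\omega_i$ is $O(t)$. On the other neck it is comparable to a monotone function of $|z_b|$, so it is $O(\kappa_0+\kappa_b)$. The singularities at the $p_k$ lie in $L^r$. Thus the norm of $\omega_i$ outside $E_a^t$ is at most $C\ell(t+t^{4m_i})$, which proves (1).

On $E_b^t$ we have $\cE_i=-\sum_{j\notin I_b}c_{ij}\omega_j$. Outside $E_1^t\cup E_2^t$, the form $\cR(\omega_i)$ is supported in the annuli $\sqrt t\leq|z_b|\leq2\sqrt t$. There $f_{b,i}$, $h_{b,i}$ and their first two derivatives in the cylindrical metric are $O(\sqrt t)$. Hence (2) follows from (1).
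\end{proof}

The forms $\mu_i=e^{v_i}\omega_i$ solve \eqref{eq:toda-forms} if $v=(v_1,\ldots,v_n)$ satisfies
\begin{equation}\label{eq:perturbation}
  \cL v=\cE-\mathcal Q(v),
\end{equation}
where
\[
  (\cL v)_i=\cD v_i+\sum_jc_{ij}v_j\omega_j,\qquad
  \mathcal Q(v)_i=\sum_jc_{ij}(e^{v_j}-1-v_j)\omega_j.
\]

\begin{proposition}\label{prop:linear}
For small $t$, every $\sigma$-invariant $v\in W^{2,r}(X_t,\R^n)$ satisfies
\[
  \|v\|_\infty\leq C\ell^3\|\cL v\|.
\]
If no $m_i$ is an integer, the estimate holds without the symmetry assumption.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $t\to0$ and there are functions $v$ in the stated class with $\|v\|_\infty=1$ and $\|\cL v\|=o(\ell^{-3})$. The area of $X_t$ is $O(\ell)$ and $\mathsf C$ is invertible. Integrating $\cL v$ therefore gives $\int v_j\omega_j=o(\ell^{-2})$ for every $j$. By Lemma~\ref{lem:approximate}(1),
\[
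  e_j:=\int_{E_a^t}v_j\nu_j=o(\ell^{-2})\qquad(j\in I_a).
\]
For $j\in I_a$, define $w_j$ on the closed torus $E_a$ by
\begin{equation}\label{eq:w}
  \cD w_j=-\mathbf 1_{E_a^t}\,v_j\nu_j+\frac{e_j}{m_j}\nu_j,\qquad w_j(0)=0.
\end{equation}
The right side has integral zero and bounded density in the flat metric. Hence $w_j$ exists and is bounded in $C^{1,1/2}(E_a)$. In particular, $w_j$ and its cylindrical gradient are $O(\sqrt t)$ on the support of $\dd\chi_a$. The function $\widetilde w_j=\chi_aw_j$ on $X_t$ thus satisfies
\[
  \|\cD\widetilde w_j+v_j\omega_j\|=o(\ell^{-2}).
\]
Applying Lemma~\ref{lem:poisson} to $v_i-\sum_jc_{ij}\widetilde w_j$, we obtain bounded constants $d_i$ such that
\begin{equation}\label{eq:representation}
  v_i=d_i+\sum_jc_{ij}\widetilde w_j+o(1)\qquad\text{uniformly on }X_t.
\end{equation}

Pass to a subsequence along which $d_i\to d_i^*$, and $w_i\to w_i^*$ uniformly. Let $i\in I_a$. On $E_a^t$, we have $\widetilde w_j=0$ for $j\notin I_a$, while $c_{ij}=0$ for $j\in I_a\setminus\{i\}$. So $v_i$ converges to $\psi_i:=d_i^*+2w_i^*$ on compact subsets of $E_a\setminus\{0\}$. Passing to the limit in \eqref{eq:w} gives $\cD\psi_i+2\psi_i\nu_i=0$ on all of $E_a$.

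Thus $\psi_i$ is a Jacobi field of $U_i$, and it is $\sigma$-invariant if $v$ is. By Proposition~\ref{prop:scalar}, $\psi_i=0$. Evaluating at $0$ gives $d_i^*=0$, and then $w_i^*=0$. This holds for every $i$, so \eqref{eq:representation} contradicts $\|v\|_\infty=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Admissibility is necessary by the Gauss--Bonnet formula. Conversely, let $\delta$ be admissible. On $\sigma$-invariant functions, $\cL:W^{2,r}\to L^r$ is a compact perturbation of $\cD$, so it is Fredholm of index zero. It is invertible by Proposition~\ref{prop:linear}.

Consider $v\mapsto\cL^{-1}(\cE-\mathcal Q(v))$ on the ball $\|v\|_\infty\leq t^{\gamma/2}$ of continuous $\sigma$-invariant functions. By Lemma~\ref{lem:approximate}, its values have supremum norm at most $C\ell^3t^\gamma$, and its Lipschitz constant is at most $C\ell^3t^{\gamma/2}$. For small $t$ it has a fixed point $v$, which solves \eqref{eq:perturbation}. This function is continuous on $X_t$ and smooth away from the $p_k$. Hence $\varphi_i=\pi e^{v_i}\omega_i$ is a Toda solution with cone exponents $\delta$. This proves (1).

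Suppose that no $m_i$ is an integer. There are $\prod_i\lceil m_i\rceil$ choices of $(U_1,\ldots,U_n)$. They give distinct solutions on $X_t$ for small $t$, since $e^{v_i}\omega_i\to\nu_i$ on $E_a\setminus\{0\}$ for $i\in I_a$. The linearization at each solution differs from $\cL$ by an operator $C^0\to L^r$ of norm $O(t^{\gamma/2})$. By Proposition~\ref{prop:linear}, it is invertible on all of $W^{2,r}$.

Fix $t$. All marked surfaces near $X_t$ are obtained from a finite-dimensional family of smooth Beltrami differentials supported in a compact set that avoids the $p_k$. With the area forms $\omega_i$ held fixed, \eqref{eq:perturbation} depends smoothly on these parameters. The implicit function theorem proves (2).
\end{proof}

\begin{remark}
The construction uses only that $\mathsf C$ is invertible, that $c_{ii}=2$ and $c_{ij}\leq0$ for $i\neq j$, and that its graph is bipartite. When some mass is an integer, it produces surfaces with a real structure, and we make no claim about an open subset of $\mathcal M_{g,N}$.
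\end{remark}

\section{A mass inequality on tori}\label{sec:inequality}

From now on $g=N=1$. In this section $\mathfrak g$ is not of type $A_1$ or $A_2$, although the Green's function formulas and Lemma~\ref{lem:mean-value} hold in every type.

We first choose an index $i$. If $\mathfrak g$ is not simply laced, let $i$ be the row of the unique entry of $\mathsf C$ that is less than $-1$. Otherwise, let $i$ be a vertex with at least two neighbors. Let $\mathcal J$ be the set of neighbors of $i$. Then $d:=\sum_{j\in\mathcal J}|c_{ij}|$ equals $2$ or $3$. Define $m^*\in\R^n$ by $m_j^*=1/d$ for $j\in\mathcal J$ and $m_k^*=0$ for $k\notin\mathcal J$. Since the diagram is a tree, the exponents given by \eqref{eq:torus-masses} satisfy
\begin{equation}\label{eq:corner}
  \delta_i^*=0,\qquad \delta_j^*=1+\frac2d\quad(j\in\mathcal J),\qquad
  \delta_k^*\geq\frac12\quad(k\neq i).
\end{equation}

\begin{proposition}\label{prop:inequality}
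There are a neighborhood $\mathcal U$ of $m^*$ and a constant $C$, depending only on $\mathfrak g$, with the following property. Every Toda solution on a torus with one cone point and with masses in $\mathcal U$ satisfies $m_i\leq C\delta_i$.
\end{proposition}

Write the torus as $E=\C/(2\pi\ii\,\Z+\tau\Z)$, where $2\pi\ii$ is a shortest period and $L:=\re\tau\geq\sqrt3\,\pi$. Place the cone point at $0$. Let $|z|$ denote the distance to $0$ in $E$, and put $\varrho(z)=\min\{|z|,1\}$. For $x=\re z\in[0,L]$, define $G=G_0+G_1$ by
\[
  G_0(x)=x\Bigl(1-\frac xL\Bigr),\qquad
  G_1(z)=\sum_{k\geq0}\log|1-e^{-z-k\tau}|^2+\sum_{k\geq1}\log|1-e^{z-k\tau}|^2.
\]
Then $G$ is an even function on $E$, and $\cD G$ is the unit mass at $0$ minus the normalized flat area. The function $G_1$ has mean zero on each circle $\re z=x$. Uniformly in $\tau$,
\begin{equation}\label{eq:green}
  G_1=2\log\varrho+O(1),\qquad |\nabla G|\leq C/\varrho,\qquad
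  |\nabla(G-\log|z|^2)|\leq C\quad\text{on }|z|\leq1.
\end{equation}

Put $\mu_k=\frac1\pi e^{u_k}\dd x\dd y$. Green's formula gives
\begin{equation}\label{eq:green-rep}
  u_k=\text{const}+(\delta_k-1)G-\sum_lc_{kl}\,G*\mu_l.
\end{equation}
Let $\bar u_k(x)$ be the mean of $u_k$ on the circle $\re z=x$, and put $\rho_k(x)=\frac1\pi\int_0^{2\pi}e^{u_k}\dd y$. Then $\int_0^L\rho_k=m_k$, and
\begin{equation}\label{eq:oscillation}
  u_k-\bar u_k=(\delta_k-1)G_1-\sum_lc_{kl}\,G_1*\mu_l.
\end{equation}
On $(0,L)$ we have $\bar u_k''=-2\sum_lc_{kl}\rho_l$, and $\bar u_k(0)=\bar u_k(L)$. Thus $|\bar u_k'|$ is bounded in terms of the masses, and
\begin{equation}\label{eq:means}
  \bar u_k(x)=\bar u_k(0)+2\sum_lc_{kl}\int_0^LK(x,x')\rho_l(x')\dd x',
\end{equation}
where $K(x,x')=\min\{x,x'\}(1-\max\{x,x'\}/L)$. This kernel satisfies
\begin{equation}\label{eq:kernel}
  G_0(x)G_0(x')/L\leq K(x,x')\leq G_0(x).
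\end{equation}

\begin{lemma}\label{lem:mean-value}
Let $B\subset E$ be a disc of radius $R\leq1$ with $\mu_k(B)\leq2/3$. If $0\notin\overline B$ or $\delta_k>1$, then $e^{u_k}\leq6/R^2$ at the center of $B$.
\end{lemma}

\begin{proof}
Suzuki's mean value inequality \cite{Suzuki} states the following. If $w$ is $C^2$ on a closed disc, $-\Delta w\leq e^w$, and $\Sigma:=\int e^w<8\pi$, then the value of $w$ at the center is at most its boundary mean minus $2\log(1-\Sigma/8\pi)$. By Jensen's inequality on concentric circles, $e^w$ at the center is then at most $(1-\Sigma/8\pi)^{-2}$ times its mean over the disc.

Since $-\Delta u_k\leq8e^{u_k}$, this applies to $w=u_k+\log8$, with $\Sigma=8\pi\mu_k(B)$, when $0\notin\overline B$. If $\delta_k>1$, then $e^{u_k}$ is H\"older continuous, and $u_k=v+h$ near $\overline B$, where $v\in C^2$ solves $-\Delta v=8e^{u_k}$ and $h$ is subharmonic. Replacing $h$ by its mollifications, which decrease to $h$, preserves the differential inequality. The bound follows in the limit.
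\end{proof}

We take $\mathcal U$ bounded and so small that $m_i\leq1/8$, and that $m_j\leq2/3$ and $\delta_j>1$ for $j\in\mathcal J$. The positive constants $c,C$ below do not depend on the torus or on the solution, and they remain valid when $\mathcal U$ is shrunk. By Lemma~\ref{lem:mean-value}, $e^{u_j}\leq6$ for $j\in\mathcal J$. Hence \eqref{eq:green}, \eqref{eq:oscillation} and Jensen's inequality give
\begin{equation}\label{eq:neighbors}
  |G_1*\mu_j|+|\nabla G*\mu_j|\leq C,\qquad
  2e^{\bar u_j}\leq\rho_j\leq Ce^{\bar u_j}\qquad(j\in\mathcal J).
\end{equation}
The next lemma controls degenerating tori.

\begin{lemma}\label{lem:neck}
Put $a=\bar u_i(0)$. If $\mathcal U$ is small enough, then $\bar u_i\leq a+C$ and $\int_0^Le^{\bar u_i}\dd x\leq Ce^a$.
\end{lemma}

\begin{proof}
For bounded $L$ this follows from $|\bar u_i'|\leq C$. For large $L$, we show that a neighboring component has a definite amount of mass at distance comparable to $L$ from the cone point.

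Fix $j\in\mathcal J$ and put $f=\bar u_j$. Then $f''+4\rho_j$ is nonnegative on $(0,L)$, with integral $\eta:=2\sum_{l\neq j}|c_{jl}|m_l$. No neighbor of $j$ lies in $\mathcal J$, so $\eta$ is as small as we wish. Thus $f'(0+)-f'(L-)=4m_j-\eta\geq1$. Replacing $z$ by $-z$ if necessary, we may assume that $f'(0+)\geq1/2$.

Since $f(0)=f(L)$, there is a first point $x_*$ at which $f'=1/4$. By \eqref{eq:neighbors} and the bound $f'\geq1/4$ on $(0,x_*)$,
\[
  \frac14\leq4\int_0^{x_*}\rho_j\leq C\int_0^{x_*}e^f\leq Ce^{f(x_*)}.
\]
On the other hand, $\int_0^Le^f\leq1$. So there is a constant $R$ such that $f$ cannot stay above $f(x_*)-1$ on an interval of length $R$. If $x_*+R\leq L$, then $f'\leq-1/R$ somewhere in $(x_*,x_*+R)$. Shrink $\mathcal U$ so that $\eta\leq1/(2R)$. Then $f'\leq-1/(2R)$ from that point up to $L$. Whether or not $x_*+R\leq L$, we obtain
\[
  \frac{L-x_*}{2R}-C\leq f(x_*)-f(L)\leq C(L-x_*),\qquad
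  \frac{x_*}4\leq f(x_*)-f(0)\leq Cx_*.
\]
The two middle terms are equal. Hence, for large $L$, both $x_*$ and $L-x_*$ are at least $cL$.

We also have $\rho_j\geq2e^f\geq c$ on $[x_*-1,x_*+1]$. By \eqref{eq:means} and \eqref{eq:kernel}, it follows that
\[
  \bar u_i(x)\leq a+(4m_i-c)G_0(x).
\]
Shrink $\mathcal U$ so that $4m_i\leq c/2$. Both assertions follow, since $G_0(x)\geq\frac12\min\{x,L-x\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inequality}]
By \eqref{eq:oscillation} and \eqref{eq:neighbors},
\[
  u_i=\bar u_i+(2\delta_i-2)\log\varrho-2G_1*\mu_i+O(1).
\]
Since $G_1\leq C$, we have $e^{u_i}\geq ce^a|z|^{2\delta_i-2}$ on the unit disc. Integration gives $e^a\leq C\delta_im_i$. In the other direction, Jensen's inequality and $4m_i\leq1/2$ give
\[
  e^{-2G_1*\mu_i(z)}\leq\frac C{m_i}\int_E\varrho(z-w)^{-1/2}\,\mu_i(\dd w).
\]
With Lemma~\ref{lem:neck}, this yields
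\begin{equation}\label{eq:moment}
  \int_E\varrho\,\mu_i\leq C\sup_w\int_Ee^{\bar u_i}\varrho(z)^{-1}\varrho(z-w)^{-1/2}\dd x\dd y
  \leq Ce^a\leq C\delta_im_i.
\end{equation}

We finish with a Pohozaev identity. Fix a smooth vector field $Z$, supported in the unit disc and equal to $x\partial_x+y\partial_y$ on $|z|\leq1/2$. Since $|z|^2e^{u_i}\to0$ at the cone point, the divergence theorem gives
\[
  \int_E(\operatorname{div}Z+Z\cdot\nabla u_i)\,\mu_i=0.
\]
Insert \eqref{eq:green-rep}. By \eqref{eq:green} and \eqref{eq:neighbors}, both $\operatorname{div}Z$ and $Z\cdot\nabla G$ equal $2+O(\varrho)$, and $Z\cdot\nabla G*\mu_j=O(\varrho)$ for $j\in\mathcal J$. The term coming from $G*\mu_i$ is an absolutely convergent double integral. After symmetrization it equals
\[
  -\iint\bigl(Z(z)-Z(w)\bigr)\cdot\nabla G(z-w)\,\mu_i(\dd z)\mu_i(\dd w),
\]
and the integrand is $2+O(\varrho(z)+\varrho(w))$. Adding the terms gives
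\[
  2\delta_im_i-2m_i^2=O\Bigl(\int_E\varrho\,\mu_i\Bigr).
\]
By \eqref{eq:moment}, $m_i\leq C\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus} part~(1)]
By \eqref{eq:corner}, we may take $\mathcal U$ open and assume that $\delta_k>0$ on $\mathcal U$ for $k\neq i$. Consider the set of $m\in\mathcal U$ with positive entries and $0<\delta_i<m_i/C$. It is open. It is also nonempty: choose the masses outside $\mathcal J$ small and positive, and adjust one mass in $\mathcal J$ to prescribe $\delta_i$. The corresponding data are admissible, and Proposition~\ref{prop:inequality} shows that they are not realizable.
\end{proof}

\section{A monodromy obstruction in type \texorpdfstring{$A_2$}{A2}}\label{sec:A2}

Let $\mathfrak g$ be of type $A_2$ and let $\delta=(\frac92-\varepsilon,2\varepsilon)$. The masses are $m_1=2$ and $m_2=\frac12+\varepsilon$. Suppose that solutions exist along a sequence $\varepsilon\to0$, on tori normalized as in Section~\ref{sec:inequality}. We derive a contradiction. We pass to subsequences freely, and in particular assume that either $\tau$ converges or $L\to\infty$.

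We use the standard description of $A_2$ solutions by a linear equation; see \cite{LWY}. Put
\[
  \Psi=e^{-(2u_1+u_2)/3},\qquad\Psi^*=e^{-(u_1+2u_2)/3}.
\]
Locally, $\Psi=|\mathbf y|^2$ and $\Psi^*=|\mathbf y\wedge\mathbf y'|^2$, where the three components of $\mathbf y$ form a basis of solutions of
\begin{equation}\label{eq:third-order}
  y'''+W_2y'+W_3y=0.
\end{equation}
The coefficients $W_2,W_3$ are holomorphic, and are universal polynomials in the $z$-derivatives of $u_1,u_2$ of positive order. Since $\Psi$ is single-valued, the monodromy of $\mathbf y$ lies in $\mathrm{SU}(3)$.

At the cone point, $\Psi\asymp|z|^{-2m_1}$ and $\Psi^*\asymp|z|^{-2m_2}$. The solutions have moderate growth, so \eqref{eq:third-order} is Fuchsian. Its exponents are real, sum to $3$, and are read off from these two orders. They are
\[
  -2,\qquad\tfrac52-\varepsilon,\qquad\tfrac52+\varepsilon.
\]
Let $y_0,y_1,y_2$ be the corresponding Frobenius solutions, with leading coefficient one. The local monodromy
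\[
  D=\operatorname{diag}(1,d_1,d_2),\qquad d_1=-e^{-2\pi\ii\varepsilon},\quad d_2=-e^{2\pi\ii\varepsilon},
\]
has distinct eigenvalues. We may therefore take $\mathbf y=(\sqrt{a_k}\,y_k)_{k=0,1,2}$ with $a_k>0$.

\begin{lemma}\label{lem:limit}
Along a subsequence, \eqref{eq:third-order} converges to an equation on the limiting torus, or on the cylinder $\C/2\pi\ii\,\Z$, with exponents $-2,\frac52,\frac52$ at $0$. Moreover,
\[
  y_0\to Y_0=z^{-2}(1+O(z)),\qquad y_1,y_2\to Y=z^{5/2}(1+O(z)),
\]
locally uniformly along every path of analytic continuation.
\end{lemma}

\begin{proof}
Let $P$ be the series in \eqref{eq:lame} with $\tau$ in place of $\omega_+$. It converges to a nonconstant function. The coefficients are elliptic functions with one pole, so
\[
  W_2=b_1P+b_2,\qquad W_3=b_3P'+b_4P+b_5.
\]
The exponents determine $b_1$ and $b_3$, which therefore converge.

Among five fixed disjoint discs away from $0$, one has $(\mu_1+\mu_2)$-mass at most $2/3$ along a subsequence. By Lemma~\ref{lem:mean-value}, $e^{u_1}$ and $e^{u_2}$ are bounded on a smaller disc. After shrinking it again, \eqref{eq:green-rep} bounds $\nabla u_1$ and $\nabla u_2$, and elliptic estimates bound all higher derivatives. Hence $W_2$ and $W_3$ are bounded on a fixed disc, so $b_2,b_4,b_5$ are bounded. We may assume that they converge.

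The denominators in the three Frobenius recursions stay away from zero, so the three series converge. The recursions for $y_1$ and $y_2$ have the same limit.
\end{proof}

For a solution $f$ on the strip $0<\re z<L$, define
\[
  \Lambda_\pm(f)=\lim_{z\to0+}z^2f(z\pm2\pi\ii).
\]
This is the coefficient of $y_0$ in $f(z\pm2\pi\ii)$. It is given by the spectral projection of the local monodromy for the eigenvalue $1$. That eigenvalue stays simple in the limit, so $\Lambda_\pm(y_k)\to\Lambda_\pm(Y)$ for $k=1,2$. The next lemma is where we use that $m_1$ is exactly an integer.

\begin{lemma}\label{lem:vanishing}
We have $\Lambda_+(Y)=0$.
\end{lemma}

\begin{proof}
Define $M\in\mathrm{SU}(3)$ by $\mathbf y(z+2\pi\ii)=M\mathbf y(z)$ on the strip. The vertical circles just to the right and just to the left of the cone point differ by a loop around that point. They are also freely homotopic in the punctured torus, through the strip. Hence $M$ and $\widehat M:=MD^{-1}$ have the same trace.

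Let $v=(1,0,0)^{\mathsf T}$. Then $Dv=v$, so $\widehat Mv=Mv$. For any $A\in\mathrm{SU}(3)$, the Cayley--Hamilton theorem gives
\[
  \langle A^2v,v\rangle=(\tr A)\langle Av,v\rangle-\overline{\tr A}+\overline{\langle Av,v\rangle}.
\]
It follows that $\langle M^2v,v\rangle=\langle\widehat M^2v,v\rangle$, that is,
\[
  \bigl\langle(I-D^{-1})Mv,\,M^{-1}v\bigr\rangle=0.
\]
Also, the $v$-components of the unit vectors $Mv$ and $M^{-1}v$ are complex conjugates, so their projections to $v^\perp$ have equal length. Since $\sqrt{a_0}\,(M^{\pm1}v)_k=\sqrt{a_k}\,\Lambda_\pm(y_k)$, these two facts read
\[
  \sum_{k=1}^2a_k(1-\bar d_k)\Lambda_+(y_k)\overline{\Lambda_-(y_k)}=0,\qquad
  \sum_{k=1}^2a_k|\Lambda_+(y_k)|^2=\sum_{k=1}^2a_k|\Lambda_-(y_k)|^2.
\]
Divide by $a_1+a_2$ and let $\varepsilon\to0$. Since $d_k\to-1$, we obtain $\Lambda_+(Y)\overline{\Lambda_-(Y)}=0$ and $|\Lambda_+(Y)|=|\Lambda_-(Y)|$.
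\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus} part~(2)]
Put $a=a_1+a_2$, and assume that $a/a_0\to\kappa\in[0,\infty]$. Let $W=Y_0Y'-Y_0'Y$, which has order $-\frac12$ at $0$. The Wronskian of $y_1$ and $y_2$ tends to zero. Hence Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:limits}
\begin{aligned}
  \Psi/a&\to\kappa^{-1}|Y_0|^2+|Y|^2&&\text{if }\kappa>0,\\
  \Psi/a_0&\to|Y_0|^2&&\text{if }\kappa=0,\\
  \Psi^*/(a_0a)&\to|W|^2&&\text{if }\kappa<\infty.
\end{aligned}
\end{equation}
Each limit is single-valued on the limiting surface.

Suppose first that $\tau$ converges. If a multivalued function on a torus has single-valued modulus, the orders of its zeros and poles sum to zero. For $\kappa=\infty$ this fails for $Y$, whose orders are positive. For $\kappa<\infty$ it fails for $W$, whose orders sum to $-\frac12$ plus an integer.

Thus $L\to\infty$. Since $\partial_z\partial_{\bar z}\log\Psi=e^{u_1}$ and $\partial_z\partial_{\bar z}\log\Psi^*=e^{u_2}$, the circular means of $\log\Psi$ and $\log\Psi^*$ are convex on $[0,L]$. They are $L$-periodic with bounded slopes, and are largest at $x=0$. Consequently, the logarithm of each limit in \eqref{eq:limits} has circular means that are bounded above on the whole cylinder.

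We claim that $|Y|$ is single-valued. It is invariant around the cone point, so it suffices to consider translation by $2\pi\ii$ on $\re z>0$. For $\kappa=\infty$, the claim follows from \eqref{eq:limits}. For $0<\kappa<\infty$, the translation acts on $(\kappa^{-1/2}Y_0,Y)$ by a unitary matrix. This matrix is triangular by Lemma~\ref{lem:vanishing}, and hence diagonal. For $\kappa=0$, both $|Y_0|$ and $|W|$ are single-valued. The function $F=Y/Y_0$ has derivative $W/Y_0^2$, so $F(z+2\pi\ii)=\lambda F(z)+b$ with $|\lambda|=1$. Letting $z\to0$ and using Lemma~\ref{lem:vanishing} gives $b=0$. This proves the claim.

The circular mean of $\log|Y|$ is therefore a convex function on $\R$ whose slope jumps by at least $\frac52$ at $0$. It is not bounded above, which excludes $\kappa>0$.

It remains to treat $\kappa=0$. The coefficients of the limiting equation are holomorphic in $e^{\mp z}$ near the ends $x\to\pm\infty$, so both ends are regular singular points. Since $|Y_0|$ and $|Y|$ are single-valued, there are real numbers $\alpha_\pm,\beta_\pm$ such that $e^{-\alpha_\pm z}Y_0$ and $e^{-\beta_\pm z}Y$ are holomorphic in $e^{\mp z}$ and nonzero at the corresponding end. Counting zeros and poles gives
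\[
  \alpha_+-\alpha_-\geq-2,\qquad\beta_+-\beta_-\geq\tfrac52.
\]
The means of $\log|Y_0|$ are bounded above, so $\alpha_+\leq0\leq\alpha_-$. If $\beta_+\neq\alpha_+$, then $|W|\asymp e^{(\alpha_++\beta_+)x}$ as $x\to+\infty$, and the bound on the means of $\log|W|$ gives $\beta_+\leq-\alpha_+$. If $\beta_+=\alpha_+$, the same inequality holds because $\alpha_+\leq0$. Likewise $\beta_-\geq-\alpha_-$. Therefore
\[
  \tfrac52\leq\beta_+-\beta_-\leq\alpha_--\alpha_+\leq2,
\]
which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The case $g\geq2$ is Theorem~\ref{thm:existence}. The case $g=1$ follows from \cite[Theorem~A]{MP} and Theorem~\ref{thm:torus}. For $g=0$, take $N=1$ and $\delta=(2,\ldots,2)$. This datum is admissible because $\mathsf C^{-1}$ has positive entries. By \cite[Theorem~1.4(2)]{LMNSWX}, the cone exponents at $\infty$ of a finite-energy solution on $\C^*$ are a permutation of those at $0$. A regular point has exponents $(1,\ldots,1)$, so the datum is not realizable.
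\end{proof}

\end{document}
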